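\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\haus{\mathcal H}
\def\cof{\operatorname{cof}}
\def\osc{\operatorname{osc}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\loc{\operatorname{loc}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\title[Minimizers in second-gradient Nonlinear Elasticity]{Minimizers in second-gradient Nonlinear Elasticity: positive Jacobian and loss of injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimizers of elastic energies which control $|D^2f|^q$ and $J_f^{-a}$. For $n=2,3$ and $q>n$ we show that, under mild conditions, the rank of the gradient of a minimizer cannot drop by exactly one. Consequently the critical set $\{J_f=0\}$ of a minimizer is strictly smaller than finite energy alone allows, and the theorem of Healey and Kr\"omer holds for minimizers with half of their exponent $a$. In the plane this threshold is optimal. In the opposite direction, for $n=3$ and $\frac1a+\frac1q>2$ we find smooth diffeomorphic boundary data for which a Lavrentiev gap occurs and no minimizer is injective. For $q>3$ the stress of these minimizers is not even integrable. This includes the neo-Hookean energy with a logarithmic volume term.
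\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether minimizers of elastic energies with a second gradient can compress matter to zero volume or lose injectivity. Let $\Omega\subset\rn$ be a bounded Lipschitz domain and let
$$
E(f):=\int_\Omega\bigl(W(Df(x))+\Psi(D^2f(x))\bigr)\,dx .
$$
Such energies go back to Toupin \cite{T}; see \cite{KR} for their present use. We assume that $q\geq2$, that $\Psi\in C^1$, and that for some $\kappa\in\{0,1\}$ and all $G,H$
\begin{equation}\label{Psi}
\begin{aligned}
(D\Psi(G)-D\Psi(H))\cdot(G-H)&\geq c(\kappa+|G|+|H|)^{q-2}|G-H|^2,\\
|D\Psi(G)-D\Psi(H)|&\leq C(\kappa+|G|+|H|)^{q-2}|G-H|.
\end{aligned}
\end{equation}
The basic example is $\Psi(G)=|G|^q$. The stored energy $W$ is bounded from below, equals $+\infty$ if $\det F\leq0$, and otherwise
\begin{equation}\label{W}
W(F)=W_0(F)+\theta(\det F),\quad W_0\in C^2(\er^{n\times n}),\ \theta\in C^2((0,\infty)),\ \theta(0+)=\infty .
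\end{equation}
No convexity is required of $W_0$. In the positive results the penalization of compression is measured by an exponent $a>0$ with
\begin{equation}\label{theta}
\theta''(t)\geq c\,t^{-a-2}\quad\text{for }0<t\leq1,
\end{equation}
as for $\theta(t)=t^{-a}$. We call $f\in W^{2,q}(\Omega,\rn)$ a \emph{minimizer} if $E(f)<\infty$ and $E(f)\leq E(f+\phi)$ for all $\phi\in W^{2,q}(\Omega,\rn)$ with compact support. For $q>n$ we have $f\in C^1(\overline\Omega,\rn)$, and we put
$$
Z_f:=\{x\in\Omega:\ J_f(x)=0\},\qquad d(a):=n-\frac{aq}{a+q}.
$$

The size of the critical set $Z_f$ is known for general mappings of finite energy. The first part of the following result is due to Healey and Kr\"omer \cite{HK}, and the second to Campbell, Hencl, Menovschikov and Schwarzacher \cite{CHMS}.

\begin{thm}\label{known}
Let $q>n$, $f\in W^{2,q}(\Omega,\rn)$ and $|J_f|^{-a}\in L^1(\Omega)$. If $d(a)\leq0$, that is, if $(1-\frac nq)a\geq n$, then $Z_f=\emptyset$. If $d(a)>0$, then $\haus^{d(a)}(Z_f)=0$, and the number $d(a)$ cannot be lowered even for homeomorphisms.
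\end{thm}

The first part is the standard way to show that minimizers are diffeomorphisms and satisfy the Euler--Lagrange equation; see \cite{KR} or the recent paper \cite{SHK}. Injectivity under weaker conditions was obtained in \cite{CHMS} and by Hencl and Mohanta \cite{HM}. These results on $Z_f$ and on injectivity use only finiteness of the energy. The paper \cite{CHMS} leaves open whether minimizers are better than general mappings of finite energy, or whether they can be as singular as the examples constructed there.

Our main result says that they are better.

\begin{thm}\label{main}
Let $n\in\{2,3\}$, $q>n$, $a>0$ and assume \eqref{Psi}--\eqref{theta}. Let $f$ be a minimizer. Assume that $\frac1a+\frac1q\leq\frac2{n-1}$ or that $f$ is injective.
\begin{enumerate}
\item[(i)] If $n=2$, or if $n=3$ and $\frac1a+\frac1q<1$, then
$$
J_f(x)=0\quad\text{implies}\quad\cof Df(x)=0 .
$$
In the remaining case the set $Z_f\cap\{\cof Df\neq0\}$ has Hausdorff dimension at most $d(a)-2<1$.
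\item[(ii)] If $d(2a)\leq0$, then $Z_f=\emptyset$. If $d(2a)>0$, then $\haus^{d(2a)}(Z_f)=0$.
\item[(iii)] In the open set $\Omega_0=\{x\in\Omega:\cof Df(x)\neq0\}$ the stress $DW(Df)$ is locally integrable, and
\begin{equation}\label{EL}
\int_\Omega\bigl(D\Psi(D^2f)\cdot D^2\phi+DW(Df)\cdot D\phi\bigr)\,dx=0
\end{equation}
for all $\phi\in W^{2,q}(\Omega,\rn)$ with compact support in $\Omega_0$.
\end{enumerate}
\end{thm}

Part (i) says that a minimizer cannot degenerate in one direction only. In the plane this holds for an injective minimizer however small $a$ is. The examples showing that Theorem \ref{known} is sharp degenerate in exactly this way: their gradient has rank $n-1$ on the critical set. By part (ii), minimality is worth as much as doubling the exponent $a$.

\begin{cor}\label{half}
Let $n\in\{2,3\}$ and $q>n$, and assume \eqref{Psi}--\eqref{theta} with
$$
\Bigl(1-\frac nq\Bigr)a\geq\frac n2 .
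$$
Then every minimizer $f$ has $J_f>0$ everywhere in $\Omega$ and satisfies \eqref{EL} for all $\phi\in W^{2,q}(\Omega,\rn)$ with compact support. If $f$ agrees on $\partial\Omega$ with a homeomorphism $f_0$ of $\overline\Omega$ into $\rn$, then $f$ is a $C^1$ diffeomorphism of $\Omega$ onto $f_0(\Omega)$.
\end{cor}

For $n=2$ the first conclusion fails for every smaller $a$; see Example \ref{branch}.

The idea of the proof is as follows. Near a point where $Df$ has rank $n-1$, there is a variation which increases the Jacobian wherever it is small. It shows that the pressure is a finite measure $\mu$. In the method of difference quotients, the lack of convexity of the determinant then enters only through the integral of $|Df(\cdot+h)-Df|^2$ against $\mu$. We improve the regularity of $f$ and the growth of $\mu$ in turn, until the dimension in Theorem \ref{known} has dropped by two. At points where the rank is at most $n-2$, the Jacobian is quadratically small, and this doubles $a$.

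Several ingredients have precedents. Difference quotients were used for fourth order obstacle problems by Frehse \cite{Fr} and for convex singular potentials by Evans, Kneuss and Tran \cite{EKT}. The linearity of the Jacobian in one component underlies the shear maps of Bevan and Kabisch \cite{BK}. A measure-valued multiplier appears in the work of Palmer and Healey on self-contact \cite{PH}. Estimating singular sets by fractional differentiability is an idea of Mingione \cite{Mi}.

Our second result shows that a weak penalization of compression does allow singular minimizers.

\begin{thm}\label{counter}
Let $n=3$, $q\geq2$, $a>0$ and $\frac1a+\frac1q>2$. Assume \eqref{Psi}, \eqref{W} and $\theta(t)\leq Ct^{-a}$ for $0<t\leq1$. Then there are a smooth domain $\Omega$, with $\overline\Omega$ diffeomorphic to a closed ball, and a smooth orientation-preserving embedding $f_0:\overline\Omega\to\er^3$ with the following properties. The energy attains its minimum on $\mathcal A=f_0+W^{2,q}_0(\Omega,\er^3)$, and
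\begin{equation}\label{gap}
\inf\{E(f):\ f\in\mathcal A\text{ is injective}\}\geq\min_{\mathcal A}E+1 .
\end{equation}
If $q>3$, then every minimizer $f$ of $E$ on $\mathcal A$ satisfies
$$
\haus^2(Z_f)>0\qquad\text{and}\qquad\frac{|\cof Df|}{J_f}\notin L^1_{\loc}(\Omega).
$$
\end{thm}

The theorem covers $\theta(t)=t^{-a}$ with $a\leq\frac12$ and $\theta(t)=-\log t$, for all $q\geq2$. An example is the energy density $|D^2f|^2+\frac12|Df|^2-\log J_f$. For these $\theta$ and $q>3$, the last assertion means that $DW(Df)$ is not locally integrable, so no minimizer is a weak solution of the Euler--Lagrange equation.

Lavrentiev gaps for first-gradient energies were found in \cite{FHM,AKM,BHMR}. They come from a corner of the domain, from self-contact and from a dipole, respectively. Ours comes from a $C^1$ mapping which unties a knot. Its topology is classical: a knot exterior has a degree one map onto the solid torus (see \cite{BNW}), and our domain is a ball with a knotted hole. Bing \cite{Bi} showed that monotone mappings in dimension three need not be limits of homeomorphisms, and Onninen and Pankka \cite{OP} pointed out the relevance of this to the Lavrentiev phenomenon.

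Section 2 collects the tools. Theorem \ref{main} and Corollary \ref{half} are proved in Section 3, and Theorem \ref{counter} in Section 4. Section 5 contains the planar example.

Two questions remain. Our positive results need $q>n$. Also, the planar example is not injective, and for diffeomorphic boundary data we do not know whether $Z_f$ can be nonempty for exponents covered by neither Corollary \ref{half} nor Theorem \ref{counter}.

\section{Preliminaries}

We write $\tau_hu=u(\cdot+h)-u$ and $x=(x',x_n)$. The measure $\haus^0$ is the counting measure.

\subsection{Energy near a zero}
The next lemma is the mechanism behind Theorem \ref{known}; compare \cite[Theorem 3.1]{CHMS}.

\begin{lemma}\label{density}
Let $q>n$, $b>0$ and let $g\in W^{1,q}(\Omega)$ be continuous and nonnegative. If $g(x)=0$ and $B(x,r)\subset\Omega$, then
\begin{equation}\label{dens}
\int_{B(x,r)}\bigl(|Dg|^q+g^{-b}\bigr)\geq c\,r^{d(b)} .
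\end{equation}
If $g^{-b}\in L^1(\Omega)$, then $\{g=0\}$ is empty for $d(b)\leq0$ and is $\haus^{d(b)}$-null for $d(b)>0$.
\end{lemma}

\begin{proof}
Call the integral $I$. Morrey's inequality gives $g\leq Cr^{1-n/q}I^{1/q}$ on $B(x,r)$. Hence $I\geq cr^n(r^{1-n/q}I^{1/q})^{-b}$, which is \eqref{dens}. For $d(b)\leq0$ this contradicts $I\to0$ as $r\to0$. For $0<d(b)<n$ we use that $r^{-d(b)}\int_{B(x,r)}|u|\to0$ for $\haus^{d(b)}$-a.e.\ $x$ whenever $u\in L^1$ \cite[Section 2.4.3]{EG}.
\end{proof}

\subsection{Averages against a measure}

\begin{lemma}\label{average}
Let $B$ be a ball, $p\geq1$, $u\in L^p(B)$, $\lambda,m\geq0$ and $\lambda+m<n$. Let $K\subset B$ be compact with $\dist(K,\partial B)>4\delta$, and let $K_\delta$ be its $\delta$-neighborhood. Let $\sigma$ be a measure on $K$. Assume that
$$
\int_{K_\delta}|\tau_hu|^p\leq A|h|^\lambda\ \text{ for }|h|\leq3\delta,\qquad\sigma(B(y,r))\leq Ar^m\ \text{ for all }y,r.
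$$
Then
$$
\int_K\fint_{B(x,r)}|u|^p\,dy\,d\sigma(x)\leq Cr^{\lambda+m-n}\quad\text{for }0<r\leq\delta,
$$
where $C$ depends on $\sigma$ only through $A$.
\end{lemma}

\begin{proof}
Put
$$
U_r(x)^p=\fint_{B(x,r)}|u|^p,\qquad V_r(x)^p=\fint_{B(x,r)}\fint_{B(x,2r)}|u(y)-u(z)|^p\,dz\,dy .
$$
Minkowski's inequality gives $U_r\leq U_{2r}+V_r$, and Fubini's theorem gives
$$
\int_KV_r^p\,d\sigma\leq Cr^{-2n}\int_{|h|<3r}\int_{K_\delta}|\tau_hu(y)|^p\,\sigma(B(y,r))\,dy\,dh\leq Cr^{\lambda+m-n}.
$$
We add the $L^p(\sigma)$ norms of $V_r,V_{2r},\dots$ until the radius exceeds $\delta$, where $U$ is bounded. Since $\lambda+m<n$, the geometric sum is controlled by its first term.
\end{proof}

\subsection{Degree and injectivity}

\begin{lemma}\label{degree}
Let $f_0$ be a homeomorphism of $\overline\Omega$ into $\rn$ and let $f\in C(\overline\Omega,\rn)$ equal $f_0$ on $\partial\Omega$. Assume that $f$ is injective in $\Omega$, or that it is $C^1$ with $J_f>0$ in $\Omega$. Then $f$ is a homeomorphism of $\overline\Omega$ onto $f_0(\overline\Omega)$.
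\end{lemma}

\begin{proof}
In both cases $f$ is open in $\Omega$, and each $y\notin f_0(\partial\Omega)$ has exactly $|\deg(f,\Omega,y)|=|\deg(f_0,\Omega,y)|$ preimages (see \cite{FG}). This number is $1$ on $f_0(\Omega)$ and $0$ outside $f_0(\overline\Omega)$. Thus the open set $f(\Omega)$ lies in the interior of $f_0(\overline\Omega)$, which is $f_0(\Omega)$ by invariance of domain.
\end{proof}

\subsection{Two facts from topology}\label{topology}
The disc theorem of Palais \cite{Pa} states that two smooth orientation-preserving embeddings of a closed ball into $S^3$ differ by an orientation-preserving diffeomorphism of $S^3$.

Put $\omega=e^{i\pi/3}$ and
$$
\ell_k(z)=1-\operatorname{Re}(\bar\omega^kz),\qquad P=\{z\in\mathbb C:\ \ell_k(z)>0\text{ for }k=0,\dots,5\}.
$$
Gluing opposite sides of the hexagon $\overline P$ by translations gives a flat torus $\mathbb T$, on which $z\mapsto\omega z$ is an isometry. Let $\Sigma$ be $\mathbb T$ with a small invariant smooth star-shaped open disc about $0$ removed, and let
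\begin{equation}\label{X}
X=(\Sigma\times\er)/\bigl((z,t+1)\sim(\omega z,t)\bigr).
\end{equation}
It is classical that $X$ is the exterior of a trefoil knot: the trefoil is fibered, its fiber is a punctured torus, and its monodromy has order six (see \cite[Chapter 10]{Ro}). The curve $\partial\Sigma\times\{0\}$ is a longitude of the knot. It is a nontrivial commutator in the free group $\pi_1(\Sigma)$, which injects into $\pi_1(X)$.

\section{Proof of positive results}

In this section $f$ is as in Theorem \ref{main}, $J=J_f$ and $Z=Z_f$. By \eqref{theta} we have $J^{-a}\in L^1(\Omega)$. Let $M=\max J+2$. We add $k(t-M)^2$ with large $k$ to $\theta$ and subtract $k(\det F-M)^2$ from $W_0$. This does not change $W$, and allows us to assume
\begin{equation}\label{norm}
\theta'(t)\leq0\quad\text{and}\quad\theta''(t)\geq ct^{-a-2}\qquad\text{for }0<t\leq M-1 .
\end{equation}

Fix a point of $\Omega_0$. Our assumptions are preserved by rigid motions of the domain and of the target. So we may assume that this point is $0$, that $f(0)=0$, and that $Df(0)$ is diagonal with its first $n-1$ entries positive. Then
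$$
\Phi=(f_1,\dots,f_{n-1},x_n)
$$
is a bi-Lipschitz $C^1$ diffeomorphism of a neighborhood $N$ of $0$ onto a cylinder $\{|y'|<s,\ |y_n|<s\}$. It satisfies $J_\Phi\geq c>0$, and both $\Phi$ and $\Phi^{-1}$ belong to $W^{2,q}$. The determinant is linear in the last row. Hence, for smooth $\psi$ and $\phi=(\psi\circ\Phi)e_n$, we have in $N$
\begin{equation}\label{linear}
J_{f+t\phi}=J+t\cof Df\cdot D\phi,\qquad\cof Df\cdot D\phi=J_\Phi\,(\partial_n\psi)\circ\Phi .
\end{equation}

We first construct a variation which increases the Jacobian near $0$ and decreases it only where this does no harm.

\begin{lemma}\label{slater}
There are a ball $B$ centered at $0$ with $\overline B\subset N$, and $\phi_0\in W^{2,q}(\Omega,\rn)$ with compact support, such that $J_{f+t\phi_0}=J+tj$ for all $t$. Here $j$ is continuous, $j\geq1$ on $\overline B$, and $J\geq c>0$ on $\{j<0\}$.
\end{lemma}

\begin{proof}
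Put $U=f_n\circ\Phi^{-1}\in W^{2,q}$. Then $f\circ\Phi^{-1}(y)=(y',U(y))$ and $J=J_\Phi(\partial_nU)\circ\Phi$. We claim that $\partial_nU(0,t_0)>0$ for some $t_0\in(0,s)$.

Otherwise $U(0,\cdot)$ is constant on $(0,s)$, so $f$ is not injective. Take $\rho\in C_c^\infty((0,s))$ with $\rho\geq0$ and $\int\rho=1$, and set
$$
w(y')=\int\partial_nU(y',t)\rho(t)\,dt=-\int U(y',t)\rho'(t)\,dt .
$$
Then $w\in W^{2,q}$, $w\geq0$ and $w(0)=0$. So $Dw(0)=0$, and Morrey's inequality in dimension $n-1$ gives $w(y')\leq C|y'|^{2-(n-1)/q}$. By Jensen's inequality $w^{-a}$ is integrable. Therefore $a(2-\frac{n-1}q)<n-1$, that is, $\frac1a+\frac1q>\frac2{n-1}$. Thus both alternatives in Theorem \ref{main} fail, and the claim follows.

Choose a compact interval $I\subset(0,s)$ around $t_0$ and $\eta\in C_c^\infty(\{|y'|<s\})$ such that $\eta\geq0$, $\eta(0)>0$ and $\partial_nU>0$ on $\supp\eta\times I$. Choose $\chi\in C_c^\infty((-s,s))$ with $\chi'\geq0$ outside $I$ and $\chi'(0)>0$. It remains to apply \eqref{linear} to a large multiple of $\psi(y)=\eta(y')\chi(y_n)$.
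\end{proof}

\begin{lemma}\label{pressure}
There is a measure $\nu\geq0$ on $Z\cap B$ such that $\mu=-\theta'(J)\,dx+\nu$ is a finite nonnegative measure on $B$ and
\begin{equation}\label{eq}
\int_B\bigl(D\Psi(D^2f)\cdot D^2\phi+DW_0(Df)\cdot D\phi\bigr)\,dx=\int_B\cof Df\cdot D\phi\,d\mu
\end{equation}
for all $\phi\in W_0^{2,q}(B,\rn)$.
\end{lemma}

\begin{proof}
For small $t>0$, minimality and Lemma \ref{slater} give
$$
0\leq\frac{E(f+t\phi_0)-E(f)}t\leq C+\int_{\{j\geq0\}}\frac{\theta(J+tj)-\theta(J)}t\,dx .
$$
The integrand is nonpositive by \eqref{norm}. Fatou's lemma yields $\theta'(J)j\in L^1(\Omega)$, and in particular $\theta'(J)\in L^1(B)$. So the left-hand side $L(\phi)$ of \eqref{EL} is defined for $\phi\in W_0^{2,q}(B,\rn)$ and for $\phi=\phi_0$.

For $\phi\in W_0^{2,q}(B,\rn)$ let $T\phi\in C(Z\cap\overline B)$ be the restriction of $\cof Df\cdot D\phi$. For $u\in C(Z\cap\overline B)$ let $p(u)$ be the maximum of the negative part of $u$, with $p=0$ if $Z\cap\overline B$ is empty. Fix $k>p(T\phi)$ and let $J_t$ be the Jacobian of $f+t(\phi+k\phi_0)$. Outside $B$ we have $J_t=J+tkj$, and uniformly on $\overline B$ we have
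$$
J_t=J+t(\cof Df\cdot D\phi+kj)+O(t^2).
$$
The coefficient of $t$ is positive on $Z\cap\overline B$. Hence there is $c>0$ such that, for all small $t>0$, at every point either $J_t\geq J$ or $\min\{J,J_t\}\geq c$. Since $|\theta'|$ is decreasing,
$$
t^{-1}|\theta(J_t)-\theta(J)|\leq C\bigl(1+|\theta'(J)j|\bigr)\in L^1(\Omega).
$$
Dominated convergence and minimality now give $L(\phi)+kL(\phi_0)\geq0$. Taking $\phi=0$ shows that $L(\phi_0)\geq0$, and letting $k\downarrow p(T\phi)$ gives
$$
-L(\phi)\leq L(\phi_0)\,p(T\phi).
$$
Applied to $\pm\phi$, this shows that $L(\phi)$ depends only on $T\phi$. As $p$ is sublinear, the Hahn--Banach theorem gives a linear functional $\Lambda$ on $C(Z\cap\overline B)$ with $L=\Lambda\circ T$ and $-\Lambda\leq L(\phi_0)p$. Since $p(u)=0$ for $u\geq0$, the functional $\Lambda$ is represented by a finite nonnegative measure. Let $\nu$ be its restriction to $B$. Since $D\phi=0$ on $\partial B$, we obtain \eqref{eq}.
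\end{proof}

For $\lambda\geq0$ and $m\geq0$ we consider two properties. Each is required for every compact $K\subset B$ and all small $|h|$ and $r$, with $C$ depending on $K$:
\begin{gather}
\int_K\bigl(|\tau_hD^2f|^q+|\tau_h(J^{-a/2})|^2\bigr)\,dx\leq C|h|^\lambda,\tag{$P_\lambda$}\\
\mu(B(z,r))\leq Cr^m\quad\text{for all }z\in K.\tag{$M_m$}
\end{gather}
Clearly $(P_0)$ and $(M_0)$ hold. The next two lemmas show that each property improves the other.

\begin{lemma}\label{stepA}
If $(P_\lambda)$ and $(M_m)$ hold and $\lambda+m<n$, then $(P_{\lambda'})$ holds with
$$
\lambda'=2-\frac2q(n-\lambda-m).
$$
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B)$ with $0\leq\eta\leq1$ and $\eta=1$ on $K$. Put $\zeta=\eta^4$, and let $K'\subset B$ be a compact neighborhood of $\supp\eta$. For small $h$ we test \eqref{eq} with
$$
\phi=w-w(\cdot-h)=\zeta\,\tau_hf+\zeta(\cdot-h)\,\tau_{-h}f,\qquad\text{where }w=\zeta\,\tau_hf .
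$$

We start with the right-hand side. Let $\vartheta(x)=\osc_{B(x,2|h|)}Df$. As $Df$ is bounded,
$$
|\cof Df\cdot\tau_{\pm h}Df-\tau_{\pm h}J|\leq C\vartheta^2 .
$$
The terms of $D\phi$ which contain derivatives of $\zeta$ add up to
$$
(\tau_hf+\tau_{-h}f)\otimes D\zeta+\tau_{-h}f\otimes\tau_{-h}D\zeta,
$$
and this is at most $C(|h|\vartheta+|h|^2)$ in norm. Therefore
\begin{equation}\label{pointwise}
\cof Df\cdot D\phi\geq\zeta\,\tau_hJ+\zeta(\cdot-h)\,\tau_{-h}J-C(\vartheta^2+|h|^2)\chi_{K'} .
\end{equation}
The first two terms on the right are nonnegative on $Z$, so their integral against $\nu$ is nonnegative. After a translation in the second of them, their integral against $-\theta'(J)\,dx$ equals
$$
\int\zeta\,\tau_h(\theta'(J))\,\tau_hJ\,dx\geq c\int\zeta\,|\tau_h(J^{-a/2})|^2\,dx .
$$
Here we used \eqref{norm} and $(\theta'(t_2)-\theta'(t_1))(t_2-t_1)\geq\bigl(\int_{t_1}^{t_2}\sqrt{\theta''}\bigr)^2$.

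For the last term of \eqref{pointwise}, Morrey's inequality gives $\vartheta(x)^q\leq C|h|^q\fint_{B(x,2|h|)}|D^2f|^q$. By H\"older's inequality and Lemma \ref{average} with $\sigma=\mu|_{K'}$,
$$
\int_{K'}\vartheta^2\,d\mu\leq C\Bigl(\int_{K'}\vartheta^q\,d\mu\Bigr)^{2/q}\leq C|h|^{\lambda'} .
$$
Since $\lambda'<2$, the right-hand side of \eqref{eq} is at least
\begin{equation}\label{right}
c\int\zeta\,|\tau_h(J^{-a/2})|^2\,dx-C|h|^{\lambda'} .
\end{equation}

The left-hand side of \eqref{eq} equals
$$
-\int\tau_h\bigl(D\Psi(D^2f)\bigr)\cdot D^2w\,dx-\int\tau_h\bigl(DW_0(Df)\bigr)\cdot Dw\,dx .
$$
The second integral is $O(|h|^2)$, because $\|\tau_hDf\|_{L^q(K')}\leq C|h|$. For the first, note that
$$
|D^2w-\zeta\,\tau_hD^2f|\leq C\zeta^{1/2}(|\tau_hDf|+|h|).
$$
Put $S=\kappa+|D^2f|+|D^2f(\cdot+h)|$. By \eqref{Psi} and Young's inequality,
$$
\tau_h\bigl(D\Psi(D^2f)\bigr)\cdot D^2w\geq c\,\zeta S^{q-2}|\tau_hD^2f|^2-CS^{q-2}(|\tau_hDf|+|h|)^2\chi_{K'} .
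$$
We have $S\geq|\tau_hD^2f|$, and the integral of the last term is $O(|h|^2)$ by H\"older's inequality. So the left-hand side of \eqref{eq} is at most $-c\int\zeta|\tau_hD^2f|^q+C|h|^2$. Comparison with \eqref{right} gives $(P_{\lambda'})$.
\end{proof}

\begin{lemma}\label{stepB}
If $(P_\lambda)$ holds with $\lambda<2$, then $(M_m)$ holds whenever
$$
0\leq m<\min\{1,m_0\},\qquad\text{where }m_0=\lambda-1+\frac{n-\lambda}q .
$$
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B)$ be nonnegative and equal to $1$ near $K$. Lemma \ref{average} with Dirac measures and $m=0$, followed by H\"older's inequality, gives for $z\in K$ and all $\rho>0$
\begin{equation}\label{morrey}
\begin{aligned}
\int_{B(z,\rho)\cap\supp\zeta}(1+|D^2f|)^q&\leq C\rho^\lambda,\\
\int_{B(z,\rho)\cap\supp\zeta}(1+|D^2f|)^{q-1}&\leq C\rho^{m_0+1}.
\end{aligned}
\end{equation}
For $z\in K$ and small $r$ put $v=\Phi(z)$ and
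$$
\psi(y)=\frac{r(y_n-v_n)}{(|y-v|^2+r^2)^{1/2}},\qquad\text{so that}\qquad\partial_n\psi(y)=\frac{r(|y'-v'|^2+r^2)}{(|y-v|^2+r^2)^{3/2}} .
$$
Thus $\partial_n\psi\geq0$ everywhere and $\partial_n\psi\geq c$ on $\Phi(B(z,r))$. Moreover $|D^k\psi|\leq Cr(|y-v|+r)^{-k}$ for $k=0,1,2$.

We test \eqref{eq} with $\phi=\zeta\,(\psi\circ\Phi)e_n$. By \eqref{linear}, the right-hand side is at least $c\mu(B(z,r))-Cr$. To estimate the left-hand side we use $|D^2\Phi|\leq|D^2f|$ and $|D\Psi(G)|\leq C(1+|G|)^{q-1}$. We obtain
$$
\mu(B(z,r))\leq Cr+Cr\int_{\supp\zeta}\Bigl(\frac{(1+|D^2f|)^{q-1}}{(|x-z|+r)^2}+\frac{(1+|D^2f|)^q}{|x-z|+r}\Bigr)\,dx .
$$
Split the integral into $B(z,r)$ and dyadic annuli of radii $\rho=2^kr\leq C$. By \eqref{morrey} and $\lambda>m_0$, each piece contributes at most $C\rho^{m_0-1}$. Hence $\mu(B(z,r))\leq Cr^m$.
\end{proof}

\begin{thm}\label{technical}
Property $(P_\lambda)$ holds for all $\lambda<2$. If $n=3$, then $(M_m)$ holds for all $m<1$.
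\end{thm}

\begin{proof}
Let $\lambda_*$ be the supremum of those $\lambda<2$ for which $(P_\lambda)$ holds, and suppose that $\lambda_*<2$. Lemma \ref{stepA} with $m=0$ gives
\begin{equation}\label{first}
\lambda_*\geq2-\frac2q(n-\lambda_*)>0 .
\end{equation}
For $n=2$ this reads $2-\lambda_*\leq\frac2q(2-\lambda_*)$, which is impossible since $q>2$.

For $n=3$, inequality \eqref{first} can be written as
$$
\lambda_*-1+\frac{3-\lambda_*}q\geq\frac{\lambda_*}2 .
$$
By Lemma \ref{stepB}, $(M_m)$ then holds for all $m<\lambda_*/2$. A second use of Lemma \ref{stepA} gives
$$
\lambda_*\geq2-\frac2q\Bigl(3-\frac32\lambda_*\Bigr)=2-\frac3q(2-\lambda_*),
$$
which is impossible since $q>3$. So $\lambda_*=2$. The last assertion follows from Lemma \ref{stepB} with $\lambda$ close to $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\leq m<n$ and $m>d(a)-2$. Suppose that $\haus^m(K)>0$ for a compact set $K\subset Z\cap B$. By Frostman's lemma \cite[Theorem 8.8]{Ma} there is a probability measure $\sigma$ on $K$ with $\sigma(B(y,r))\leq Cr^m$; for $m=0$ we take a Dirac measure. Choose $\lambda\in[0,2)$ with $d(a)<\lambda+m<n$.

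We apply \eqref{dens} to $g=J$ and $b=a$, noting that $|DJ|\leq C|D^2f|$. Then we apply Theorem \ref{technical} and Lemma \ref{average} to $D^2f$ with $p=q$ and to $J^{-a/2}$ with $p=2$. This gives
$$
c\,r^{d(a)-n}\leq\int_K\fint_{B(x,r)}\bigl(|D^2f|^q+J^{-a}\bigr)\,dy\,d\sigma(x)\leq Cr^{\lambda+m-n},
$$
which is false for small $r$. Hence $\haus^m(Z\cap B)=0$. The set $\Omega_0$ is covered by countably many such balls $B$. So $Z\cap\Omega_0$ is empty if $d(a)<2$, and has dimension at most $d(a)-2$ otherwise. The inequality $d(a)<2$ holds exactly when $n=2$, or when $n=3$ and $\frac1a+\frac1q<1$. This proves (i).

Let $g(x)$ be the second smallest singular value of $Df(x)$. It is a Lipschitz function of $Df(x)$, so $g\in W^{1,q}(\Omega)$. Moreover $\{g=0\}=\Omega\setminus\Omega_0$ and $J\leq Cg^2$, so $g^{-2a}\in L^1(\Omega)$. Lemma \ref{density} with $b=2a$ proves the assertions of (ii) for $Z\setminus\Omega_0$. If $Z\cap\Omega_0\neq\emptyset$, then $n=3$ and $\frac{aq}{a+q}\leq1$. In that case $d(2a)>3-2\frac{aq}{a+q}\geq1$, while $Z\cap\Omega_0$ has dimension less than $1$. This proves (ii).

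Finally, $\nu=0$. This is clear if $Z\cap B=\emptyset$. Otherwise $n=3$ and $Z\cap B$ has dimension less than $1$, so it is $\mu$-null by Theorem \ref{technical}. Now Lemma \ref{pressure} and a partition of unity give (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{half}]
The assumption is equivalent to $d(2a)\leq0$. It gives
$$
\frac1a+\frac1q\leq\frac2n-\frac1q<\frac2{n-1},
$$
so Theorem \ref{main} applies to every minimizer. Hence $Z_f=\emptyset$, $\Omega_0=\Omega$, and \eqref{EL} holds. The last assertion follows from Lemma \ref{degree}.
\end{proof}

\section{Counterexample to the injectivity of minimizers}

We construct a mapping of finite energy which sends a trefoil to an unknotted curve. Then we choose boundary data which force every mapping of bounded energy to do the same.

\begin{proof}[Proof of Theorem \ref{counter}]
Since $\frac1a+\frac1q>2$, we can fix $\beta\in(0,1)$ with
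\begin{equation}\label{beta}
(1-\beta)q<1\qquad\text{and}\qquad(1+\beta)a<1 .
\end{equation}

\underline{Step 1: Collapsing a punctured torus onto a disc.}
We use the notation of Section \ref{topology}. Let $\Gamma\subset\mathbb T$ be the image of $\partial P$; it consists of two vertices and three edges. Near $\partial P$ let $\ell$ be the smallest and $r$ the second smallest of the numbers $\ell_k$. They belong to adjacent sides, $r$ is comparable to the distance to the nearest vertex, and the other $\ell_k$ are bounded from below. Identifying $\mathbb C$ with $\er^2$, define on $P$
$$
H=\sum_{k=0}^5\omega^k\ell_k^{-\beta},\qquad\text{so that}\qquad DH=\beta\sum_{k=0}^5\ell_k^{-\beta-1}\,\omega^k\otimes\omega^k .
$$
The matrix $DH$ is positive definite. Near $\partial P$ we have $|H|\approx\ell^{-\beta}$ and $J_H\geq c(\ell r)^{-\beta-1}$. Thus $H$ is an injective proper local diffeomorphism, hence a diffeomorphism of $P$ onto $\mathbb C$. It satisfies $H(\omega z)=\omega H(z)$ and $H(0)=0$.

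Let $\Theta(w)=w|w|^{-1-1/\beta}$. Put $F_0=\Theta\circ H$ on $P\setminus\{0\}$ and $F_0=0$ on $\Gamma$. Near $\Gamma$,
\begin{equation}\label{J0}
|J_{F_0}|=\beta^{-1}|H|^{-2-2/\beta}J_H\geq c(\ell/r)^{1+\beta}.
\end{equation}
Where $\ell=\ell_k$ we can write
$$
F_0=\ell\,\Theta(\omega^k+\ell^\beta R),\qquad R=\sum_{i\neq k}\omega^i\ell_i^{-\beta}.
$$
Here $|\omega^k+\ell^\beta R|\approx1$ and $|D^i(\ell^\beta R)|\leq C(\ell/r)^\beta\ell^{-i}$ for $i=0,1,2$. Consequently
\begin{equation}\label{F0}
|D^i(F_0-\omega^k\ell_k)|\leq C(\ell/r)^\beta\ell^{1-i},\qquad i=0,1,2 .
\end{equation}
The translation $z\mapsto z-2\omega^k$ glues side $k$ to side $k+3$, and $\omega^{k+3}\ell_{k+3}(z-2\omega^k)=\omega^k\ell_k(z)$. So $DF_0$ is bounded near $\Gamma$ and continuous across the open edges.

To improve the behavior at the vertices, let $T:\mathbb T\to\mathbb T$ be the identity outside small discs about them. In both discs let $T$ be the same radial homeomorphism, which is a smooth diffeomorphism off the center and equals $\xi\mapsto|\xi|\xi$ near the center. Then $T$ preserves $\Gamma$ and commutes with $z\mapsto\omega z$. Near $\Gamma$ we have
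$$
\ell\circ T\approx r\ell,\quad r\circ T\approx r^2,\quad|DT|\leq Cr,\quad|D^2T|\leq C,\quad J_T\approx r^2 .
$$
By \eqref{J0} and \eqref{F0}, the mapping $F=F_0\circ T$ is $C^1$ on $\mathbb T\setminus\{0\}$, and near $\Gamma$
$$
|D^2F|\leq C(\ell/r)^{\beta-1}\leq C\ell^{\beta-1},\qquad|J_F|\geq c\,\ell^{1+\beta}r^{1-\beta}.
$$
Take $\Sigma=\{|F|\leq R_0\}$ with $R_0$ large. The removed disc is invariant, and it is star-shaped because $DH(0)$ is a multiple of the identity. By \eqref{beta} we have $F\in W^{2,q}(\Sigma)$ and $|J_F|^{-a}\in L^1(\Sigma)$. Moreover $F(\omega z)=\omega F(z)$, and $F$ is a smooth diffeomorphism of $\Sigma\setminus\Gamma$ onto $\{0<|w|\leq R_0\}$.

\underline{Step 2: Untying the trefoil.}
Write $S^3=X\cup V$, where $X$ is given by \eqref{X} and $V$ is a closed tubular neighborhood of a trefoil $K$. The formula $g(z,t)=(F(z),t)$ maps $X$ onto the solid torus
$$
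X'=(\{|w|\leq R_0\}\times\er)/\bigl((w,t+1)\sim(\omega w,t)\bigr),
$$
and $g$ is a smooth diffeomorphism near $\partial X$. Glue $V$ to $X'$ by means of $g$, and extend $g$ by the identity on $V$. The longitude $\partial\Sigma\times\{0\}$ of $V$ now bounds a meridian disc of $X'$. Therefore $X'\cup V$ is a $3$-sphere in which the core of $V$ is unknotted.

We have obtained a $C^1$ mapping $g:S^3\to S^3$ of class $W^{2,q}$. It is a smooth diffeomorphism near $V$, it satisfies $g^{-1}(g(V))=V$, and $g(K)$ is unknotted. The set $\{J_g\neq0\}$ is connected, so for a suitable orientation $J_g>0$ a.e. Also $J_g^{-a}$ is integrable.

\underline{Step 3: The domain and the boundary data.}
Introduce positively oriented coordinates $(x',x_3)\in\{|x'|\leq2\}\times\er/4\mathbb Z$ on $V$, with $K=\{x'=0\}$, and identify $S^3$ with $\er^3\cup\{\infty\}$. By the disc theorem, after composing with diffeomorphisms of the domain and of the target, we may assume the following. On $Q=\{|x'|\leq2,\ |x_3|\leq1\}$ these coordinates are the Euclidean ones and $g(x)=x$. The point $(0,2)\in K$ is $\infty$, and $g(\infty)=\infty$.

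For small $\epsilon>0$, round the edges of the cylinder $\{|x'|\leq\frac32\}\times[\epsilon,4-\epsilon]$. We obtain a smooth closed ball $C_\epsilon$ which lies in this cylinder and contains $\{|x'|\leq1\}\times[\epsilon,4-\epsilon]$. It follows the whole knot except for a gap of width $2\epsilon$. Put
$$
\Omega=S^3\setminus C_\epsilon\subset\er^3 .
$$
By the disc theorem, $\overline\Omega$ is a smooth ball, and there is an orientation-preserving diffeomorphism $f_0$ of $S^3$ which equals $g$ near $C_\epsilon$. Then $g\in\mathcal A$.

The sets $\Omega$ stay in a fixed compact subset of $\er^3$, and $g$ does not depend on $\epsilon$. Hence $E(g)\leq C_0$ with $C_0$ independent of $\epsilon$. The minimum of $E$ on $\mathcal A$ is attained by the direct method, since $\Psi$ is convex and coercive, $W$ is lower semicontinuous and bounded from below, and the gradients of a minimizing sequence have an a.e.\ convergent subsequence.

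\underline{Step 4: The gap.}
Let $f\in\mathcal A$ satisfy $E(f)\leq C_0+1$, and extend it by $g$ to $C_\epsilon$. The extension is continuous, and $f(x)=x$ for $|x'|\leq1$, $\epsilon\leq|x_3|\leq1$. Moreover
\begin{equation}\label{plate}
\int_{\{|x'|<1,\ |x_3|<1\}}|D^2f|^q\leq C
\end{equation}
with $C$ independent of $\epsilon$ and $f$. By Fubini's theorem there is $x'$ with $|x'|<\frac12$ such that $f(x',\cdot)\in W^{2,q}((-1,1))$ and $\int_{-1}^1|\partial_3^2f(x',t)|^q\,dt\leq C$. We fix $\epsilon$ so small that this implies
\begin{equation}\label{graph}
|\partial_3f(x',t)-e_3|\leq C\epsilon^{1-1/q}\leq\tfrac12\qquad\text{for }|t|\leq\epsilon .
\end{equation}

The curve $K'=\{x'\}\times\er/4\mathbb Z$ is a trefoil. By \eqref{graph}, its image $f(K')$ is the graph of a $C^1$ function over the core of the solid torus $g(V)$. So $f(K')$ is isotopic to $g(K)$ and is unknotted. If $f$ were injective in $\Omega$, then it would be a homeomorphism of $S^3$ by Lemma \ref{degree}. This is impossible, since $\pi_1(S^3\setminus K')$ is not abelian. As $\min_{\mathcal A}E\leq C_0$, we have proved \eqref{gap}.

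\underline{Step 5: The critical set and the stress.}
Now let $q>3$ and let $f$ be a minimizer on $\mathcal A$, extended as above. Then $f:S^3\to S^3$ is $C^1$ and has degree one. By \eqref{plate} and Morrey's inequality, after decreasing $\epsilon$ we have
$$
|Df-I|\leq C\epsilon^{1-3/q}\leq\tfrac12\qquad\text{for }|x'|\leq\tfrac12,\ |x_3|\leq\epsilon .
$$
Hence $f(K)$ is unknotted, as in Step 4, and $Z=Z_f$ is a compact null subset of $\Omega\setminus K$.

Every fiber $f^{-1}(y)$ is connected. Otherwise it is covered by two disjoint open sets which both meet it. Since $J_f\geq0$, and $J_f>0$ on a dense set, the degree of $f$ at $y$ on each of these sets is at least one. This contradicts $\deg f=1$. In particular, a fiber with more than one point is a continuum contained in $Z$. It follows that $f^{-1}(f(K))=K$, and that $G=f^{-1}$ is well defined and $C^1$ outside the compact null set $f(Z)$.

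Let $\gamma$ be a longitude of $K$ so close to $K$ that it avoids $Z$. It is a nontrivial commutator in $\pi_1(S^3\setminus K)$. Since $\pi_1(S^3\setminus f(K))$ is abelian, $f\circ\gamma$ is contractible in $S^3\setminus f(K)\subset\er^3$. So there are a square $\Delta$, a piecewise affine map $\sigma:\Delta\to\er^3\setminus f(K)$ and $\delta>0$ such that, for all $|v|<\delta$:
\begin{itemize}
\item the set $f^{-1}(\sigma(\Delta)+v)$ lies in a fixed compact set $A\subset\er^3\setminus K$;
\item the loop $(\sigma+v)|_{\partial\Delta}$ avoids $f(Z)$, and its image under $G$ is homotopic to $\gamma$ in $S^3\setminus K$.
\end{itemize}

Suppose that $\haus^2(Z)=0$. By Eilenberg's inequality \cite[2.10.25]{Fe}, almost every plane $\Pi$ parallel to a given one satisfies $\haus^1(Z\cap f^{-1}(\Pi))=0$. All fibers over such a plane are points. The set $\sigma(\Delta)$ lies in finitely many planes, so for a.e.\ $v$ all fibers over $\sigma(\Delta)+v$ are points. By compactness $G\circ(\sigma+v)$ is then continuous on $\Delta$, and it contracts $\gamma$ in $S^3\setminus K$. This contradiction shows that $\haus^2(Z)>0$.

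Suppose finally that $|\cof Df|/J_f\in L^1_{\loc}(\Omega)$. We use the usual argument for the regularity of the inverse (compare \cite{Sv}). For $\psi\in C_c^\infty(\er^3)$, a change of variables and the identity $\operatorname{div}\cof Df=0$ give
$$
\int G_i\,\partial_k\psi\,dy=\int x_i\sum_l(\cof Df)_{kl}\,\partial_l(\psi\circ f)\,dx=-\int(\cof Df)_{ki}\,\psi\circ f\,dx .
$$
So $G$ has the weak derivative $DG=((\cof Df)^T/J_f)\circ G$. For compact $Y\subset\er^3$,
$$
\int_Y|DG|^2\,dy=\int_{f^{-1}(Y)}\frac{|\cof Df|^2}{J_f}\,dx<\infty,
$$
because $Df$ is locally bounded and $Z$ is a compact subset of $\Omega$.

Hence for a.e.\ $v$ the mapping $u=G\circ(\sigma+v)$ belongs to $W^{1,2}(\Delta,\er^3)$, takes values in $A$ almost everywhere, and is continuous near $\partial\Delta$. We now average $u$ as Schoen and Uhlenbeck do in \cite{SU}. The mean value $u_\rho(x)$ of $u$ over $\Delta\cap B(x,\rho)$ is continuous in $x\in\Delta$. By the Poincar\'e inequality in the plane,
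$$
\dist(u_\rho(x),A)^2\leq C\int_{\Delta\cap B(x,\rho)}|Du|^2,
$$
which tends to $0$ uniformly as $\rho\to0$. Also $u_\rho\to u$ uniformly on $\partial\Delta$. Thus for small $\rho$ the mapping $u_\rho$ contracts $\gamma$ in $S^3\setminus K$. This contradiction completes the proof.
\end{proof}

\section{Another counterexample: branching in the plane}

The following example shows that in the plane the exponent in Corollary \ref{half} cannot be lowered, and that the points allowed by Theorem \ref{main} (i) do occur.

\begin{example}\label{branch}
Let $n=2$, $q>2$, $a>0$ and $(1-\frac2q)a<1$. Let $\Omega$ be the unit disc and let $E(f)=\int_\Omega(|D^2f|^q+J_f^{-a})$ for $J_f>0$ a.e. Then there is a minimizer $f$ with $J_f>0$ near $\partial\Omega$ and $Df(x)=0$ for some $x\in\Omega$.
\end{example}

\begin{proof}
Choose $s$ with $1-\frac2q<s<\min\{1,\frac1a\}$, and put $f_0(z)=|z|^{s-1}z^2$. Then
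$$
|D^2f_0|\leq C|z|^{s-1}\qquad\text{and}\qquad J_{f_0}=2(1+s)|z|^{2s},
$$
so $E(f_0)<\infty$. Let $f$ minimize $E$ on $f_0+W_0^{2,q}(\Omega,\er^2)$. On $\partial\Omega$ we have $Df=Df_0$, so $J_f>0$ and $\partial_zf=\frac{3+s}2z$ there. The continuous function $\partial_zf$ has winding number one on $\partial\Omega$, and therefore vanishes at some $x\in\Omega$. Since $|\partial_zf|^2-|\partial_{\bar z}f|^2=J_f\geq0$, we get $Df(x)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} S.~Almi, S.~Kr\"omer and A.~Molchanova, \emph{A new example for the Lavrentiev phenomenon in nonlinear elasticity}, arXiv:2309.08288.

\bibitem{BHMR} M.~Barchiesi, D.~Henao, C.~Mora-Corral and R.~Rodiac, \emph{A Lavrentiev phenomenon in the neo-Hookean model}, arXiv:2603.22873.

\bibitem{BK} J.~J.~Bevan and S.~Kabisch, \emph{Twists and shear maps in nonlinear elasticity: explicit solutions and vanishing Jacobians}, arXiv:1608.00160.

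\bibitem{Bi} R.~H.~Bing, \emph{The monotone mapping problem}, in: Topology of Manifolds, Markham, Chicago, 1970, 99--115.

\bibitem{BNW} M.~Boileau, Y.~Ni and S.~Wang, \emph{On standard forms of $1$-dominations between knots with same Gromov volumes}, arXiv:0801.1943.

\bibitem{CHMS} D.~Campbell, S.~Hencl, A.~Menovschikov and S.~Schwarzacher, \emph{Injectivity in second-gradient Nonlinear Elasticity}, arXiv:2204.05559.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{EKT} L.~C.~Evans, O.~Kneuss and H.~Tran, \emph{Partial regularity for minimizers of singular energy functionals, with application to liquid crystal models}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3389--3413.

\bibitem{Fe} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FG} I.~Fonseca and W.~Gangbo, \emph{Degree Theory in Analysis and Applications}, Clarendon Press, 1995.

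\bibitem{FHM} M.~Foss, W.~J.~Hrusa and V.~J.~Mizel, \emph{The Lavrentiev gap phenomenon in nonlinear elasticity}, Arch. Ration. Mech. Anal. \textbf{167} (2003), 337--365.

\bibitem{Fr} J.~Frehse, \emph{Zum Differenzierbarkeitsproblem bei Variationsungleichungen h\"oherer Ordnung}, Abh. Math. Sem. Univ. Hamburg \textbf{36} (1971), 140--149.

\bibitem{HK} T.~J.~Healey and S.~Kr\"omer, \emph{Injective weak solutions in second-gradient nonlinear elasticity}, ESAIM Control Optim. Calc. Var. \textbf{15} (2009), 863--871.

\bibitem{HM} S.~Hencl and K.~Mohanta, \emph{Note on injectivity in second-gradient Nonlinear Elasticity}, arXiv:2507.04938.

\bibitem{KR} M.~Kru\v z\'ik and T.~Roub\'i\v cek, \emph{Mathematical Methods in Continuum Mechanics of Solids}, Springer, 2019.

\bibitem{Ma} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Mi} G.~Mingione, \emph{The singular set of solutions to non-differentiable elliptic systems}, Arch. Ration. Mech. Anal. \textbf{166} (2003), 287--301.

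\bibitem{OP} J.~Onninen and P.~Pankka, \emph{Bing meets Sobolev}, arXiv:1908.09193.

\bibitem{Pa} R.~S.~Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\bibitem{PH} A.~Z.~Palmer and T.~J.~Healey, \emph{Injectivity and self-contact in second-gradient nonlinear elasticity}, Calc. Var. Partial Differential Equations \textbf{56} (2017), no.~114.

\bibitem{Ro} D.~Rolfsen, \emph{Knots and Links}, Publish or Perish, 1976.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.

\bibitem{SHK} M.~\v Smejkal, M.~Hor\'ak and M.~Kru\v z\'ik, \emph{Finite-strain second-gradient elasticity with an energetic surface: existence of minimizers, incremental theory and elastocapillary beading}, arXiv:2611.09587.

\bibitem{Sv} V.~\v Sver\'ak, \emph{Regularity properties of deformations with finite energy}, Arch. Ration. Mech. Anal. \textbf{100} (1988), 105--127.

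\bibitem{T} R.~A.~Toupin, \emph{Elastic materials with couple-stresses}, Arch. Ration. Mech. Anal. \textbf{11} (1962), 385--414.

\end{thebibliography}

\end{document}
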